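\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}{Lemma}
\newtheorem*{remarks}{Remarks}
\newtheorem{question}{Question}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\D{\mathbb{D}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Bdisc}{{\mathcal B}_{\D}}
\newcommand{\rs}{\rightsquigarrow}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}
\title[Asymptotic values of locally univalent functions]{Asymptotic values of locally univalent functions on open Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
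Gunning and Narasimhan proved in 1967 that every non-compact Riemann surface carries a holomorphic function with no critical points. We show that this function can be chosen to have only two finite asymptotic values. More generally, we determine, for every such surface, exactly which sets occur as the finite asymptotic values of a locally univalent function, and we show that critical points, critical values and asymptotic values can be prescribed independently. We also prove that functions with finitely many singular values are dense, and that the Eremenko--Lyubich class for the disc contains locally univalent functions outside the MacLane class.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $X$ is a connected non-compact Riemann surface. A path $\gamma:[0,1)\to X$ is \emph{divergent} if it eventually leaves every compact set. A non-constant holomorphic function $f:X\to\C$ has \emph{asymptotic value} $a$ if it tends to $a$ along some divergent path. We write $AV(f)$ for the set of finite asymptotic values, $CV(f)$ for the set of critical values, and $S(f)$ for the closure of $AV(f)\cup CV(f)$. The points of $S(f)$ are the \emph{singular values}; they form the smallest closed set over whose complement $f$ is a covering map. We call $f$ \emph{locally univalent} if it has no critical points.

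When $X$ is the unit disc $\D$, the functions with $S(f)$ bounded form the \emph{Eremenko--Lyubich class} $\Bdisc$. Those with asymptotic values, finite or infinite, along paths ending at a dense set of points of $\partial\D$ form the \emph{MacLane class} $\A$; see \cite{MacLane}. Barth, Rippon and Sixsmith \cite{BRS} extended several theorems on locally univalent functions in $\A$ by working with singular values, and constructed a function in $\Bdisc\setminus\A$. Their discussion of this example brings out a limitation of the available methods. Approximation theory can remove the critical points, but it then leaves the asymptotic values uncontrolled. Bishop's quasiconformal folding \cite{Bishop} controls the whole of $S(f)$, but it does so by introducing critical points.

The same division appears in the two basic existence theorems on general surfaces, due to Gunning and Narasimhan \cite{GN} and to Bishop and Rempe \cite{BishopRempe}.

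\begin{theoremA}
There is a locally univalent holomorphic function on $X$.
\end{theoremA}

\begin{theoremB}
There is a holomorphic branched covering from $X$ onto the Riemann sphere which is branched over only three points.
\end{theoremB}

The function in Theorem B has no asymptotic values. The one in Theorem A must have some unless $X=\C$, as is noted in \cite{BishopRempe}, and its construction says nothing about them. On a once-punctured compact surface it can be taken of finite order \cite{FO}, so that they are finite in number. This suggests the following question.

\begin{question}\label{q1}
Does every $X$ carry a locally univalent function with bounded, or even finite, singular set? Which sets can occur as $AV(f)$ for a locally univalent $f$ on $X$?
\end{question}

We answer both parts.

\begin{theorem}\label{t:two}
Every non-compact Riemann surface $X$ carries a locally univalent holomorphic function $f$ with $AV(f)=\{0,1\}$. In particular, $f$ is a covering map over $\C\setminus\{0,1\}$.
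\end{theorem}

Recall that a \emph{Suslin} (or analytic) set is one that is empty or is a continuous image of $\N^{\N}$. Every Borel set is a Suslin set. Mazurkiewicz \cite{Maz} showed that $AV(f)$ is always a Suslin set; see also \cite[Section 4]{Eremenko}. Converses for general holomorphic functions were given by Kierst \cite{Kierst} in the disc and by Heins \cite{Heins} in the plane, and there are analogues in other plane domains \cite{GS}. Boc Thaler \cite{BocThaler} realised closed sets as the singular sets of locally univalent entire functions. Our second result is a complete classification on every surface.

\begin{theorem}\label{t:class}
Suppose that $A\subset\C$. There is a locally univalent holomorphic function $f$ on $X$ with $AV(f)=A$ if and only if one of the following holds.
\begin{enumerate}[(a)]
\item The set $A$ is a Suslin set with at least two points.
\item The set $A$ is a single point, and $X$ is conformally $\C$ or $\C\setminus\{0\}$.
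\item The set $A$ is empty, and $X$ is conformally $\C$.
\end{enumerate}
\end{theorem}

In fact we can prescribe any critical behaviour at the same time. We call a set \emph{discrete} if it has no limit point in the ambient surface; it may be finite or empty. Given a discrete set $Z\subset X$ and a map $m:Z\to\N$, we put $m=1$ on $X\setminus Z$. We say that a function has \emph{type $m$} on a set $E$ if it is holomorphic near $E$ and has local degree $m(z)$ at every $z\in E$. Functions of any type exist on $X$, by a theorem of Kusunoki and Sainouchi \cite{KS}.

\begin{theorem}\label{t:main}
Suppose that $A\subset\C$ is a Suslin set with at least two points, that $Z\subset X$ is discrete, and that $m:Z\to\N$ and $c:Z\to\C$ are arbitrary. Then there is a function $f$ of type $m$ on $X$ such that $f=c$ on $Z$ and $AV(f)=A$.
\end{theorem}

There is also an approximation theorem.

\begin{theorem}\label{t:dense}
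Every non-constant holomorphic function on $X$ is a locally uniform limit of holomorphic functions on $X$ which have the same critical points, with the same multiplicities, and only finitely many singular values.
\end{theorem}

Our last result returns to the disc. A \emph{spiral} is a divergent path in $\D$ along which $\arg z\to+\infty$. An unbounded holomorphic function that is bounded on a spiral is not in $\A$, by \cite[Theorem 9]{MacLane}. The examples of this kind in \cite{BarthRippon} are locally univalent, with no control of $AV(f)$, whereas those in \cite{BRS, Bishop} lie in $\Bdisc$ and are obtained by folding. We obtain both properties at once.

\begin{theorem}\label{t:disc}
For every Suslin set $A\subset\C$ with at least two points, there is a locally univalent function $f$ in $\D$ with $AV(f)=A$ and $f\notin\A$. Moreover, there is a function $f\in\Bdisc\setminus\A$ with $ff'\ne0$ and $AV(f)=\{0,1\}$.
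\end{theorem}

\begin{remarks}\normalfont
\mbox{ }
\begin{enumerate}
\item Theorem~\ref{t:two} says that every non-compact Riemann surface can be assembled, without branch points, from upper and lower half-planes joined along $(-\infty,0)$, $(0,1)$ and $(1,\infty)$. Such a gluing has no continuous parameters. Composing $f$ with the quotient by a lattice containing $1$, we also obtain a locally univalent map from $X$ to any given torus which is a covering over the complement of one point.
\item As far as we know, Theorem~\ref{t:main} is new even for $X=\C$. For instance, it shows that the arbitrarily fast growth found by Merenkov \cite{Merenkov} among entire functions with two finite singular values is possible without critical points.
\item Several ideas are borrowed. Reducing the singular set by postcomposition is due to Bely\u{\i} \cite{Belyi}, and infinite compositions of locally univalent functions are used in \cite{BocThaler}. Lemma~\ref{l:extremal} plays the part that folding plays in \cite{Bishop}, but its proof is modelled on the classical extremal proof of the Riemann mapping theorem. Lemma~\ref{l:correct} combines the correction of periods from \cite{GN} with a device from approximation on closed sets of finite genus; compare \cite{Scheinberg}.
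\end{enumerate}
\end{remarks}

\subsection*{Structure}
In Section~\ref{S2} we deduce the five theorems above from three constructions. These are carried out in Sections~\ref{S3}, \ref{S4} and~\ref{S5}, which are independent of each other.

\subsection*{Notation}
We write $B_r=\{|z|<r\}$, $C_r=\{|z|=r\}$ and $\Delta=\C\setminus\D$. Convergence of functions is locally uniform unless we say otherwise. A \emph{hole} of a closed subset of a surface is a relatively compact component of its complement.

\section{Proofs of Theorems~\ref{t:two} to~\ref{t:disc}}\label{S2}
Our functions have the form $H\circ G\circ g$. The function $g$ is defined on $X$ and has a discrete singular set, the entire function $G$ moves this set to where we want it, and the entire function $H$ supplies the set $A$.

\begin{theorem}\label{t:plane}
Suppose that $D\subset\C$ is discrete.
\begin{enumerate}[(a)]
\item If $V\subset\C$ is a finite set with at least two points and $c:D\to\C\setminus V$, then there is a locally univalent entire function $G$ with $S(G)\subset V$ and $G=c$ on $D$.
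\item The identity is a limit of locally univalent entire functions $G$ for which $S(G)\cup G(D)$ is finite.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:surface}
Suppose that $Z\subset X$ is discrete and that $m:Z\to\N$.
\begin{enumerate}[(a)]
\item There is a function $g$ of type $m$ on $X$, injective on $Z$, such that $g(Z)$ and $AV(g)$ are disjoint discrete subsets of $\C$. If $X=\D$ and $Z=\emptyset$, then $g$ can be chosen to have a finite limit along a spiral.
\item Every function of type $m$ on $X$ is a limit of functions $g$ of type $m$ on $X$ for which $S(g)$ is discrete.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:heins}
If $A\subset\C$ is a Suslin set with at least two points, then there is a locally univalent entire function $H$, taking every value infinitely often, with $AV(H)=A$.
\end{theorem}

We combine these by means of the following familiar facts.

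\begin{lemma}\label{l:comp}
Suppose that $g:X\to\C$ and $G:\C\to\C$ are holomorphic and non-constant. Then $AV(G\circ g)\subset AV(G)\cup G(AV(g))$. If $S(g)$ is discrete, then also $AV(G)\subset AV(G\circ g)$.
\end{lemma}
\begin{proof}
If $G\circ g\to a$ along a divergent path, then the cluster set of $g$ along this path is a connected subset of $G^{-1}(a)\cup\{\infty\}$, and so is a point. This gives the first inclusion. If $S(g)$ is discrete, then an asymptotic path of $G$ can be moved off $S(g)$ without changing the limit of $G$. It then lifts under $g$ to a divergent path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $g$ from Theorem~\ref{t:surface}(a) and $H$ from Theorem~\ref{t:heins}. Fix $a\in A$, let $V$ consist of two points of $H^{-1}(a)$, and put $D=g(Z)\cup AV(g)$. The properties of $g$ and $H$ allow us to choose $c_0:D\to\C\setminus V$ so that $H\circ c_0\circ g=c$ on $Z$ and $H\circ c_0=a$ on $AV(g)$. Let $G$ be given by Theorem~\ref{t:plane}(a) for $c_0$, and set $f=H\circ G\circ g$. Then $f$ has type $m$, and $f=c$ on $Z$. By Lemma~\ref{l:comp},
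\[
A\subset AV(H\circ G)\subset AV(f)\subset A\cup H(V)\cup H(G(AV(g)))=A. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:two} and Theorem~\ref{t:class}]
Theorem~\ref{t:main} with $Z=\emptyset$ gives Theorem~\ref{t:two} and the sufficiency of (a). For (b) and (c), use $a+e^z$ on $\C$, $a+z$ on $\C\setminus\{0\}$, and $z$ on $\C$.

Conversely, suppose that $f$ is locally univalent. Then $AV(f)$ is a Suslin set by \cite{Maz}. If it is empty, then $f$ is a covering of $\C$, and so is conformal. If $AV(f)=\{a\}$, then $X\setminus f^{-1}(a)$ is a connected covering of $\C\setminus\{a\}$, and so is a sphere with one or two punctures. Since $X$ is not compact, the same is true of $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dense}]
Approximate the given function by a function $g$ of the same type with $S(g)$ discrete, using Theorem~\ref{t:surface}(b). Then approximate $g$ by $G\circ g$, using Theorem~\ref{t:plane}(b) with $D=S(g)$. The set $S(G\circ g)$ is finite by Lemma~\ref{l:comp}.
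\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:disc}]
In the proof of Theorem~\ref{t:main}, with $X=\D$ and $Z=\emptyset$, choose $g$ with a finite limit along a spiral. Then $f$ also has a finite limit there. Its image is dense, as this is true of $g$, $G$ and $H$. Hence $f\notin\A$. If $A=\{0,1\}$, then $e^{2\pi if}$ is outside $\A$ for the same reason. Its finite asymptotic values lie in $\{0,1\}$ by Lemma~\ref{l:comp}, and both occur by Theorem~\ref{t:class}.
\end{proof}

\section{Proof of Theorem~\ref{t:plane}}\label{S3}
The idea is to find entire functions, with singular values in $V$, which converge inside a disc while their preimages of $V$ become dense outside it. The next definition keeps track of both properties.

For a closed set $L\subset\C$, let $\E(L)$ be the set of locally univalent entire functions whose singular set is a finite subset of $L$. Suppose that $h$ is non-constant and holomorphic in a domain $U$, and that $L'\subset\C$ is closed. We write
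\[
h:L'\rs L \quad\text{on } U
\]
if there are \emph{approximants} $h_k\in\E(L)$ such that $h_k\to h$ in $U$ and
\[
\dist(z,h_k^{-1}(L))\to0,\quad\text{for every } z\in L'.
\]
By a diagonal argument, it is equivalent to require that one element of $\E(L)$ satisfies both conditions to within any given $\epsilon$, on any given compact subset of $U$ and finite subset of $L'$. The relation persists if we shrink $U$ or $L'$, or enlarge $L$, and it is compatible with affine changes of variable.

\begin{lemma}\label{l:rules}
The following all hold.
\begin{enumerate}[(a)]
\item If $h:L'\rs L$ on $U$, then the closure of $h^{-1}(L)$ may be added to $L'$. In particular, $h:h^{-1}(L)\rs L$ on $\C$ whenever $h\in\E(L)$.
\item For fixed $L'$, $L$ and $U$, the relation is preserved by non-constant limits.
\item If $g:L'\rs L$ on $U$, and $h:L''\rs L'$ on $U'$, and $h(U')\subset U$, then $g\circ h:L''\rs L$ on $U'$.
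\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Hurwitz's theorem, and (b) from the equivalent form of the definition.

For (c), fix a compact set $K\subset U'$, a finite set $T\subset L''$ and $\epsilon>0$. Choose $u\in\E(L')$ such that $u(K)\subset U$, such that $|g\circ u-g\circ h|<\epsilon$ on $K$, and such that each $z\in T$ is within $\epsilon$ of a point $z'\in u^{-1}(L')$. Let $g_k$ be approximants for $g$. For each $s\in S(u)$ choose $s_k\in g_k^{-1}(L)$ with $s_k\to s$.

We move the singular values of $u$ as in \cite{EL}. For large $k$, there are quasiconformal maps $\psi_k$ of $\C$ with $\psi_k(s)=s_k$, for $s\in S(u)$, which tend to the identity and have maximal dilatation tending to $1$. By the measurable Riemann mapping theorem, there are quasiconformal maps $\phi_k$ of $\C$, fixing $0$ and $1$, such that $u_k=\psi_k\circ u\circ\phi_k$ is entire. The maximal dilatation of $\phi_k$ also tends to $1$, so $u_k\to u$. Moreover $u_k$ is locally univalent and $S(u_k)=\psi_k(S(u))$. Hence $g_k\circ u_k\in\E(L)$, by Lemma~\ref{l:comp}, and $g_k\circ u_k\to g\circ u$ on $K$.

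Finally, for each $z'$ as above choose $w_k\in g_k^{-1}(L)$ with $w_k\to u(z')$. By Hurwitz's theorem, $u_k$ takes the value $w_k$ at points tending to $z'$. So $g_k\circ u_k$ has the required properties when $k$ is large.
\end{proof}

\begin{lemma}\label{l:disc}
The following both hold on $\D$.
\begin{enumerate}[(a)]
\item If $\chi$ is holomorphic and locally univalent near $\overline{\D}$, and $\chi(\partial\D)$ lies in the interior of $L$, then $\chi:\Delta\rs L$.
\item The identity satisfies $\operatorname{id}:\Delta\rs\partial\D$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a) we can assume that $\chi'=e^p$ for a polynomial $p$, by Lemma~\ref{l:rules}(b). For $N>\deg p$ put $P(t)=p(t)-t^N$ and
\[
h_N(z)=\chi(0)+\int_0^z e^{P(t)}\,dt.
\]
Then $h_N\to\chi$ in $\D$. It is classical that the finite asymptotic values of $h_N$ are its limits $a_\omega$ along the rays through the $N$th roots of unity $\omega$; see \cite{Nevanlinna}. (Indeed $h_N-a_\omega\sim e^P/P'$ as $z\to\infty$ with $|\arg(z/\omega)|\le\pi/N$.) By dominated convergence, $\max_\omega|a_\omega-\chi(\omega)|\to0$ as $N\to\infty$, and $h_N$ is bounded on these rays independently of $N$. In particular, $h_N\in\E(L)$ for large $N$.

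Take any closed disc in $\{|z|>1\}$. For large $N$, it contains a point on one of these rays. It also contains a point where $z^N<0$, and at such points $|h_N'|\to\infty$. So no subsequence of $(h_N)$ converges near this disc, either to a holomorphic function or to infinity. By Montel's theorem, every open disc in $\{|z|>1\}$ meets $h_N^{-1}(L)$ for all large $N$. This proves (a).

For (b), take $\chi(z)=z$. Then $a_\omega=\omega a_1$, where $a_1\to1$, so $h_N/a_1\in\E(\partial\D)$, and the same argument applies.
\end{proof}

Applying Lemma~\ref{l:disc}(a) to $r\alpha$ and letting $r\downarrow1$, we see that
\begin{equation}\label{e:aut}
\alpha:\Delta\rs\Delta\ \text{ on }\D,\quad\text{for every automorphism $\alpha$ of $\D$.}
\end{equation}

\begin{lemma}\label{l:half}
The following both hold on $\D$.
\begin{enumerate}[(a)]
\item Suppose that $M$ is a M\"obius map from $\D$ onto a half-plane $\Pi$, and that $L$ contains $\partial\Pi$ and a line $\ell$ disjoint from $\overline{\Pi}$. Then $M:\Delta\rs L$.
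\item If $b\in\D$ and $\psi:\D\to\D\setminus\{b\}$ is a holomorphic universal covering, then $\psi:\Delta\rs\Delta\cup\{b\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T(z)=e^z-1$ and $h_n(z)=\frac n2T^n(2z/n)$, where $T^n$ is the $n$th iterate. Then $h_n\in\E(\R)$. In the coordinate $\zeta=2/z$, the map $T$ is $\zeta\mapsto\zeta-1+O(1/\zeta)$ near infinity. If $z$ lies in a compact subset of $\C\setminus\R$, then $|\im(n/z)|$ is comparable to $n$, and so $n$ steps of this map take $n/z$ to $n/z-n+O(1)$. Hence
\[
h_n(z)\to M_0(z)=\frac{z}{1-z},\quad\text{for } z\in\C\setminus\R.
\]

In (a) we can assume that $M(\infty)\in\ell$, by \eqref{e:aut} and Lemma~\ref{l:rules}(c). Then $M=\beta_1\circ M_0\circ\beta_2$, where $\beta_1,\beta_2$ are affine and $\beta_1(\R)=\ell$. So $M$ is a limit of elements of $\E(L)$ on a half-plane that contains all of $\overline{\D}$ except the pole of $M$. By Lemma~\ref{l:rules}(a), with $L'=\emptyset$, we have $M:\partial\D\rs L$ there. Now compose with the relation in Lemma~\ref{l:disc}(b).

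In (b) we have $\psi=\alpha\circ\exp\circ M$, where $M$ maps $\D$ onto the left half-plane and $\alpha$ is an automorphism of $\D$ with $\alpha(0)=b$. Part (a), Lemma~\ref{l:rules}(a) and \eqref{e:aut} give
\[
M:\Delta\rs\{\re z\ge0\},\quad \exp:\{\re z\ge0\}\rs\Delta\cup\{0\},\quad \alpha:\Delta\cup\{0\}\rs\Delta\cup\{b\},
\]
and we compose these relations.
\end{proof}

So far the target sets have been large. The next lemma reaches a finite one.

\begin{lemma}\label{l:seed}
Suppose that $V\subset\C\setminus\{0\}$ is finite, with at least two points. Then there is a function $G$ with $G(0)=0$ such that $G:\Delta\rs V$ on a neighbourhood of $0$.
\end{lemma}
\begin{proof}
The function $\Phi(z)=\frac{2}{\sqrt\pi}\int_0^ze^{t^2}dt$ has singular values $\pm i$. For $b\notin\R$, let
\[
e_b(z)=\re b+|\im b|\,\Phi(\alpha z+\beta),
\]
where $\alpha>0$ and $\beta\in\R$ are determined by $e_b(0)=0$ and $e_b'(0)=1$. Then $\alpha$ and $\beta$ depend continuously on $b$, we have $S(e_b)=\{b,\overline b\}$, and $e_b$ is an increasing homeomorphism of $\R$. Define
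\[
h_1=e_{\pi i},\qquad h_{k+1}=h_k\circ e_{b_k},
\]
where $b_k$ is a point of $h_k^{-1}(\{\pm\pi i\})$ of least modulus. By Landau's theorem, the points $b_k$ exist and form a bounded sequence. They are not real. By symmetry and induction, $h_k\in\E(\{\pm\pi i\})$.

Let $\phi_k$ be the branch of $h_k^{-1}$ on $\Omega=\C\setminus\{iy:|y|\ge\pi\}$ that fixes $0$. The $\phi_k$ are univalent with $\phi_k'(0)=1$, so they form a normal family with univalent limits. We claim that some limit $\phi$ satisfies $\phi(\R)\ne\R$. If a subsequence of $(b_k)$ tends to a real number, then a corresponding limit $\phi$ omits that number, since $\phi_k$ omits $b_k$. Otherwise the $b_k$ lie in a compact subset of $\C\setminus\R$. Then there exists $x_1$ such that $e_{b_k}(x)\ge x+1$ for all $x\ge x_1$ and all $k$. So $h_k(x_1)\to+\infty$, and every limit satisfies $\phi\le x_1$ on $\R$. This proves the claim.

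Passing to a subsequence, and replacing $h_k(z)$ by $-h_k(-z)$ if necessary, we can assume that $\phi_k\to\phi$ and $\sup_\R\phi<x_0<\infty$. Then $h_k(x_0)\to+\infty$. Since $\phi_k$ omits $0$ in the right half-plane, Koebe's quarter theorem gives $w\phi_k'(w)\le4\phi_k(w)$, for $w>0$. In other words,
\[
h_k'(x)\ge\frac{h_k(x)}{4x},\quad\text{for } x>0.
\]
Thus, for large $k$, the image under $h_k$ of any given non-degenerate subinterval of $I=[x_0,\infty)$ has length greater than $1$, and so contains $\log j$ for some $j\in\N$.

The function $E(z)=\exp(2\pi ie^z)$ lies in $\E(\{0,1\})$, and equals $1$ at $\pm\pi i$ and at each $\log j$. So the approximants $E\circ h_k$ show that
\[
G_0=E\circ\phi^{-1}:I\rs\{0,1\}\quad\text{on }\phi(\Omega).
\]
Choose an affine bijection $\nu$ with $\nu(\{0,1\})\subset V$. Since $G_0$ takes every non-zero value infinitely often, there exists $z_1\ne x_0$ with $\nu(G_0(z_1))=0$.

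The function $u(\zeta)=x_0-e^\zeta$ lies in $\E(I)$, and $u^{-1}(I)$ contains the lines $\im\zeta=\pi$ and $\im\zeta=3\pi$. Take a M\"obius map $M$ from $\D$ onto $\{\im\zeta<\pi\}$ with $u(M(0))=z_1$. By Lemma~\ref{l:half}(a) and Lemma~\ref{l:rules}, we can take $G=\nu\circ G_0\circ u\circ M$.
\end{proof}

We now enlarge the neighbourhood of $0$ to the whole disc.

\begin{lemma}\label{l:extremal}
The following both hold.
\begin{enumerate}[(a)]
\item If $V$ is as in Lemma~\ref{l:seed} and $d=\dist(0,V)$, then there is a holomorphic map $\lambda:\D\to\C\setminus V$ such that $\lambda(0)=0$, $\lambda'(0)\ge d$ and $\lambda:\Delta\rs V$ on $\D$.
\item If finite sets $V_k$ tend to $C_\rho$ in the Hausdorff metric, then for large $k$ there are maps $\lambda_k:\C\setminus B_\rho\rs V_k$ on $B_\rho$, and these can be chosen to tend to the identity.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G$ be any function with the properties in Lemma~\ref{l:seed}, and let $G_k$ be approximants. We can assume that $G_k(0)=0$, and we have $G'(0)\ne0$ by Hurwitz's theorem. The branches of $G_k^{-1}$ on $B_d$ that fix $0$ are univalent, so they converge to a univalent continuation $\phi$ of $G^{-1}$. They omit $G_k^{-1}(V)$, and so $\phi(B_d)\subset\D$. Hence $|G'(0)|\ge d$, by Schwarz's lemma. Also $G_k\to\phi^{-1}$ on $\phi(B_d)$. So $G$ extends to the disc about $0$ of radius $d/(4|G'(0)|)$, and there $|G|<d$ and $G:\Delta\rs V$.

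By Montel's theorem and Lemma~\ref{l:rules}(b), we can therefore choose $G$ so that $|G'(0)|$ is least possible, and we can assume that $G'(0)>0$. Suppose that, along a subsequence, points of $G_k^{-1}(V)$ tend to some $b\in\D$. Then $b\ne0$, and $G:\Delta\cup\{b\}\rs V$ near $0$. Let $\psi:\D\to\D\setminus\{b\}$ be a universal covering that fixes $0$. By Lemma~\ref{l:half}(b), we have $G\circ\psi:\Delta\rs V$ near $0$. Since $|\psi'(0)|<1$, this contradicts the choice of $G$.

It follows that, on each compact subset of $\D$, the functions $G_k$ eventually omit $V$. By the theorems of Montel, Vitali and Hurwitz, they converge in $\D$ to a function $\lambda$ that omits $V$. This proves (a).

For (b), apply (a) to $V_k$ and rescale $\D$ to $B_\rho$. The resulting maps $\lambda_k$ fix $0$ and omit $V_k$, so they form a normal family. Any limit has derivative at least $1$ at $0$, and so omits $C_\rho$ by Hurwitz's theorem. By Schwarz's lemma, it is the identity.
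\end{proof}

Now let $D$, $V$ and $c$ be as in Theorem~\ref{t:plane}(a). We call $(U,G)$ a \emph{partial solution} if $U$ is a bounded Jordan domain, $G:\C\setminus U\rs V$ on $U$, and $G=c$ on $D\cap U$.

\begin{lemma}\label{l:step}
Suppose that $(U,G)$ is a partial solution, that $K\subset U$ is compact, and that $\epsilon,r>0$. Then there is a partial solution $(\tilde U,\tilde G)$ such that $\overline U\cup\overline{B_r}\subset\tilde U$ and $|\tilde G-G|<\epsilon$ on $K$.
\end{lemma}
\begin{proof}
Let $G_k$ be approximants for $G$. We first show that
\begin{equation}\label{e:hit}
\dist\big(a,G_k^{-1}(c(a))\big)\to0,\quad\text{for } a\in D.
\end{equation}
For $a\in U$ this is Hurwitz's theorem, so suppose that $a\notin U$. It is enough to consider a subsequence for which there are points $z_k\to a$ with $G_k(z_k)=v$, where $v\in V$ is fixed. Let $\Omega$ be a simply connected domain containing $c(a)$, with $\Omega\cap V=\{v\}$. The map $G_k$ is a covering over $\Omega\setminus\{v\}$ and is univalent near $z_k$. So there is a branch $\phi_k$ of $G_k^{-1}$ on the whole of $\Omega$ with $\phi_k(v)=z_k$. It omits all other points of $G_k^{-1}(V)$. As $a$ is not isolated in $\C\setminus U$, the distance from $z_k$ to these points tends to $0$. By Koebe's theorems, $\phi_k'(v)\to0$ and $\phi_k(c(a))\to a$. This proves \eqref{e:hit}.

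Choose $\rho>r$ with $\overline U\subset B_\rho$ and $D\cap C_\rho=\emptyset$. There are finite sets $V_k\subset G_k^{-1}(V)$ tending to $C_\rho$; take $\lambda_k$ from Lemma~\ref{l:extremal}(b). For each of the finitely many $a\in D\cap B_\rho$, it follows from \eqref{e:hit} that there are points $a_k\to a$ with $G_k(\lambda_k(a_k))=c(a)$. By Lagrange interpolation, there are polynomials $q_k$, tending to the identity, with $q_k(a)=a_k$ for all these $a$.

For large $k$, the set $U_k=B_{2\rho}\cap q_k^{-1}(B_\rho)$ is a Jordan domain containing $\overline U\cup\overline{B_r}$, and $D\cap U_k=D\cap B_\rho$. Applying Lemma~\ref{l:disc}(a) on $B_{2\rho}$, and then Lemma~\ref{l:rules}(a), we obtain the first of the relations
\[
q_k:\C\setminus U_k\rs\C\setminus B_\rho,\qquad\lambda_k:\C\setminus B_\rho\rs V_k,\qquad G_k:V_k\rs V,
\]
which hold on $U_k$, $B_\rho$ and $\C$ respectively. So $(U_k,G_k\circ\lambda_k\circ q_k)$ is a partial solution, and these functions tend to $G$ on $K$.
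\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:plane}]
Start from any partial solution $(U_0,G_0)$, and apply Lemma~\ref{l:step} repeatedly, with summable errors on compact sets that exhaust $\C$. The limit is an entire function $G$, with $G=c$ on $D$, which is as close as we wish to $G_0$ on a given compact subset of $U_0$. In particular, we can assume that $G$ is non-constant. It is a limit in $\C$ of functions $G_k\in\E(V)$, and so is locally univalent. If $G(z)$ lies in a disc that misses $V$, then the branches of $G_k^{-1}$ on this disc that take $G_k(z)$ to $z$ converge to a branch of $G^{-1}$, by Koebe's distortion theorem. Hence $S(G)\subset V$.

For (a), we can assume that $0\notin V$. We obtain $(U_0,G_0)$ by transferring the map in Lemma~\ref{l:extremal}(a) to a disc that misses $D$.

For (b), fix a large $\rho$, and let $V$ be a sufficiently dense finite subset of $C_\rho$. By Lemma~\ref{l:extremal}(b), there is a partial solution $(B_\rho,G_0)$, for the set $D\setminus B_\rho$ and the map $c=0$, with $G_0$ as close as we wish to the identity on $B_{\rho/2}$. For the resulting function $G$, the set $S(G)\cup G(D)$ lies in $V\cup\{0\}\cup G(D\cap B_\rho)$, which is finite.
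\end{proof}

\section{Proof of Theorem~\ref{t:surface}}\label{S4}
We construct $g$ on an increasing sequence of closed sets, in such a way that the asymptotic values created at each stage are large and finite in number. The \emph{$g$-length} of a path $\gamma$ is $\int_\gamma|dg|$. The first lemma shows that only paths of finite $g$-length matter.

\begin{lemma}\label{l:length}
Suppose that $g:X\to\C$ is holomorphic and non-constant, and let $B$ be the set of its limits along divergent paths of finite $g$-length. If $B\cup CV(g)$ is discrete, then $AV(g)=B$.
\end{lemma}
\begin{proof}
Every line segment that misses $B\cup CV(g)$ can be lifted from any initial preimage, since an incomplete lift would be a divergent path of finite $g$-length. So $g$ is a covering over the complement of this set. Suppose that $g\to a\in\C$ along a divergent path. Take a small disc about $a$, and the component of its preimage in which the path eventually lies. On this component, $g$ is either proper or a universal covering of the punctured disc. The first is impossible, since the path diverges. So a lift of a radius shows that $a\in B$.
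\end{proof}

Let $\Sigma=\{\tau=x+iy:x\ge0,\ |y|\le\pi\}$. A \emph{tail} is a set $\sigma(\Sigma)\subset X$, where $\sigma$ is conformal near $\Sigma$ and proper on $\Sigma$. We say that $g$ is \emph{standard} on this tail if, for some even $N\in\N$,
\[
|(g\circ\sigma)'(\tau)\exp(-e^{N\tau})|\quad\text{is bounded away from $0$ and $\infty$ on }\Sigma.
\]
The images of the $N$ horizontal half-lines on which $e^{N\tau}<0$ then have finite $g$-length. We call them \emph{valleys}, and we call the limits of $g$ along them \emph{valley values}.

\begin{lemma}\label{l:tail}
If $g$ is standard on a tail, then its limit along any divergent path of finite $g$-length in this tail is a valley value.
\end{lemma}
\begin{proof}
Let $\Psi(\tau)=\exp(e^{N\tau}-N\tau)$. Then $\Psi'=N(1-e^{-N\tau})\exp(e^{N\tau})$ is comparable in modulus to $(g\circ\sigma)'$, for $x\ge1$. So $\Psi$ has a finite limit along the path. This limit is $0$, because the continuous logarithm $e^{N\tau}-N\tau$ tends to infinity. Hence the path eventually stays between two consecutive half-lines on which $e^{N\tau}>0$, and there is one valley between these.

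At a late point of the path, write $r=e^{Nx}$ and $\cos Ny=\cos\varphi$, where $0<\varphi\le\pi$. Since $|\Psi|=e^{r\cos\varphi}/r<1$, we have $\varphi\ge\pi/3$. The $g$-length of the vertical segment from this point to the valley is at most a constant multiple of
\[
\int_\varphi^\pi e^{r\cos t}\,dt\le\frac{2e^{r\cos\varphi}}{r}+\pi e^{-r/2}=2|\Psi|+\pi e^{-r/2},
\]
where we used $\sin t\ge1/2$ on $[\pi/3,2\pi/3]$. This tends to $0$, as required.
\end{proof}

Fix $z_0\in X$. A \emph{piece} is a closed connected subsurface $F\ni z_0$, with piecewise smooth boundary and no holes, that is the union of a compact set and finitely many (perhaps no) specified disjoint tails. Let $d_g(z)$ be the infimum of the $g$-lengths of paths in $F$ from $z_0$ to $z$. For an integer $n\ge0$, we say that $(F,g)$ is \emph{$n$-admissible} if the following hold.
\begin{enumerate}[(i)]
\item The function $g$ has type $m$ on the piece $F$, and is standard on each tail.
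\item On $\partial F$ we have $|g|>n$, the ratio $d_g/|g|$ is bounded, and $g$ is proper.
\end{enumerate}
The \emph{marked values} of $(F,g)$ are the valley values and the values $g(z)$, for $z\in Z\cap F$. We shall always choose tails that miss $Z$, so this is a finite list. The pair is \emph{separated} if the values $g(z)$, for $z\in Z\cap F$, differ from each other and from the valley values.

We say that $\tilde g$ is \emph{$\epsilon$-close} to $g$ on $F$ if $\tilde g(z_0)=g(z_0)$ and $d\tilde g=e^w\,dg$, where $|w|\le\epsilon$ on $F$. In this case $|\tilde g-g|\le(e^\epsilon-1)d_g$. So $\tilde g$ is standard with the same valleys, the marked values move by $O(\epsilon)$, and $\tilde g/g=1+O(\epsilon)$ uniformly on $\partial F$. In particular, admissibility and separation persist when $\epsilon$ is small.

\begin{lemma}\label{l:extend}
Suppose that $(F,g)$ is $n$-admissible, that $K\subset X$ is compact and that $\epsilon>0$. Then there is an $(n+1)$-admissible pair $(\tilde F,\tilde g)$ such that $F\cup K\subset\tilde F$, the tails of $F$ are tails of $\tilde F$, the function $\tilde g$ is $\epsilon$-close to $g$ on $F$, and all the new marked values have modulus greater than $n$. If $(F,g)$ is separated, then $(\tilde F,\tilde g)$ can be taken to be separated.
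\end{lemma}

The proof uses the following method of correcting a form that is nearly holomorphic. Where a $(1,0)$-form $\theta=u\,dz$ does not vanish, we write $\dbar\log\theta=(\dbar u)/u$; this does not depend on the coordinate.

\begin{lemma}\label{l:correct}
Suppose that $E$ is a piece, or a piece with a finite graph attached, and that $E$ deformation retracts onto a finite connected piecewise smooth graph $\Lambda$. Let $E_0\subset E$ be compact. Suppose that $\theta_k$ are smooth $(1,0)$-forms near $E$ with the following properties.
\begin{enumerate}[(a)]
\item Each $\theta_k$ is holomorphic near $E\setminus E_0$ and has no zeros on $E_0$, and $\dbar\log\theta_k\to0$ uniformly on $E_0$.
\item On $\Lambda$ the $\theta_k$ all equal one form $\theta$, which has finitely many zeros and no non-zero periods there.
\end{enumerate}
Then, for large $k$, there are functions $h_k$, holomorphic near $E$, such that $dh_k=e^{w_k}\theta_k$, where $w_k\to0$ uniformly on the whole of $E$.
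\end{lemma}
\begin{proof}
No component of $X\setminus\Lambda$ lies in $E$. For a relatively compact one would give a non-zero element of $H_2(E,\Lambda)$, and any other would contain the far part of a tail, and so contain points of $\partial E$.

The set $E$ has a connected open neighbourhood $W$ of finite genus. By Bochner's theorem \cite{Bochner}, any such surface embeds conformally in a compact Riemann surface $\widehat W$. By the previous paragraph, each of the finitely many components of $\widehat W\setminus\Lambda$ contains a point of $W\setminus E$. Removing one such point from each, we obtain a non-compact surface $Y$ in which $E$ is relatively compact and $\Lambda$ has no holes.

Multiply $\dbar\log\theta_k$ by a cut-off function that equals $1$ near $E_0$ and is supported sufficiently close to $E_0$. This gives smooth forms $\eta_k$ on $Y$, supported in a fixed compact set, which tend uniformly to $0$. Integration against a Cauchy kernel on $Y$, which exists by \cite{BS}, gives solutions of $\dbar v_k=\eta_k$ with $v_k\to0$ locally uniformly on $Y$, and hence uniformly on $E$. The forms $e^{-v_k}\theta_k$ are holomorphic near $E$.

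Let $\gamma_1,\dots,\gamma_s$ be the basis of cycles determined by a spanning tree of $\Lambda$. There are continuous functions $u_j$ on $\Lambda$, supported on the edges outside this tree, such that the matrix $\big(\int_{\gamma_i}u_j\theta\big)$ is invertible. By the Mergelyan--Bishop theorem \cite{EBishop}, a continuous function on a compact subset of $Y$ without holes or interior is a uniform limit of functions holomorphic on $Y$. So we can take each $u_j$ to be holomorphic on $Y$, and therefore bounded on $E$. The holomorphic maps
\[
\C^s\ni t\mapsto\Big(\int_{\gamma_i}\exp\Big(\sum_jt_ju_j-v_k\Big)\theta\Big)_{i=1}^s
\]
converge to a map with a non-degenerate zero at $0$. Hence, for large $k$, they have zeros $t^{(k)}\to0$. Put $w_k=\sum_jt_j^{(k)}u_j-v_k$. Then $e^{w_k}\theta_k$ is holomorphic near $E$ and all its periods on $E$ vanish, so it has a primitive near $E$.
\end{proof}

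\begin{proof}[Proof of Lemma~\ref{l:extend}]
There are four steps. All primitives are normalised to equal $g(z_0)$ at $z_0$.

\emph{Step 1: cutting into half-strips.}
Choose a compact connected subsurface $K'$, with smooth boundary transverse to $\partial F$, whose interior contains $K$, a point of $\partial F$, and the compact set $\{z\in\partial F:|g(z)|\le n+1\}$. Let $F^*$ be the union of $F\cup K'$ and its finitely many holes. The closure of $F^*\setminus F$ is a finite disjoint union of compact connected bordered surfaces. We describe the construction for one of these, $P$; it is to be carried out for each of them.

Since $F$ has no holes, there is a smooth compact arc $J\subset\partial P\setminus(F\cup Z)$, with endpoints $q^\pm$ say. It lies in $\partial F^*$. Since $F^*$ has no holes, there is a properly embedded band $Q\cong J\times[0,\infty)$ which misses $Z$ and meets $F^*$ only in $J$. Attaching $Q$ creates no holes, because each new complementary component is adjacent to the whole of a side of $Q$. So the bands for the different surfaces $P$ can be chosen in turn to be disjoint. We take the two sides of $Q$ to be smooth, and analytic near $q^\pm$. We also take $Q$ so thin that it contains infinitely many disjoint quadrilaterals, tending to its far end, in each of which the curves joining the two sides have modulus at least $1$.

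Triangulate $P$, with smooth edges, so that $J$ is an edge, $P\cap F$ is a subcomplex and the points of $Z\cap P$ are vertices. Choose a spanning tree of the dual graph, and let $\Gamma$ be the union of the edges other than $J$ that it does not cross. Then $\Gamma$ contains every vertex, and cutting $P$ along $\Gamma$ gives a polygon with $J$ as one side. So the interior of $(P\cup Q)\setminus\Gamma$ is simply connected, and the thinness of $Q$ makes its far end a single prime end. Hence there is a conformal map $\sigma$ from $\{x>0,\ |y|<1\}$ onto this domain, which extends continuously and properly to the closed half-strip, taking the vertical side onto $\Gamma$ and the horizontal sides onto the sides of $Q$. The compact set $\sigma^{-1}(K)$ misses the horizontal sides.

Let $E$ be the union of $F$ and the graphs $\Gamma$. It is connected, and it deformation retracts onto a finite piecewise smooth graph $\Lambda$.

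\emph{Step 2: extension to $E$.}
We first define a smooth function $g_*$ near $E$. Near $F$, let $g_*=g$. Near each vertex $v\notin F$, let $g_*=t_v+\zeta^{m(v)}$, where $\zeta$ is a local coordinate centred at $v$. Here the real numbers $t_v>n+2$ are distinct, and are not marked values of $(F,g)$. At $q^\pm$ we choose $\zeta$ so that the side of $Q$ is given by $\zeta\ge0$.

Along each edge not in $F$, join the functions already given near its ends by a smooth curve, with non-zero derivative, in the connected set $\{|w|>n\}$. If the edge lies in $\partial F^*$, then take this curve in $\{|w|>n+1\}$; this is possible because $|g|>n+1$ on $F\cap\partial F^*$. By Whitney's extension theorem, $g_*$ extends smoothly off the edges, without change near $F$ and the vertices, so that $\dbar g_*$ vanishes to infinite order on $E$.

Lemma~\ref{l:correct} applies to the constant sequence $\theta_k=\partial g_*$, with $E_0$ a union of compact subarcs of the open edges. Taking $k$ large, we obtain a function $g_1$ of type $m$ on $E$ with the following properties.
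\begin{enumerate}[(a)]
\item It is $\epsilon/2$-close to $g$ on $F$, and $(F,g_1)$ is $n$-admissible.
\item We have $|g_1|>n$ on $\Gamma$, and $|g_1|>n+1$ on $E\cap\partial F^*$.
\item We have $\re g_1>n+2$ and $|\arg(dg_1/d\zeta)|<1/8$ at $q^\pm$.
\item If $(F,g)$ is separated, then the values of $g_1$ on $Z\cap E$ differ from each other and from the valley values of $(F,g_1)$.
\end{enumerate}

\emph{Step 3: the new tails.}
Let $x_1>0$ be small. Then $g_1$ is holomorphic near $\sigma(\{x\le x_1\})$, and has modulus greater than $n$ there. For $0<x\le x_1$, the map $\sigma$ extends across the horizontal sides by reflection, and $(g_1\circ\sigma)'\ne0$. By (c), on these parts of the horizontal sides we have
\begin{equation}\label{e:corner}
\re(g_1\circ\sigma)>n+2\quad\text{and}\quad|\arg(g_1\circ\sigma)'|<1/8.
\end{equation}
By avoiding countably many values of $x_1$, we can assume that $g_1\circ\sigma$ omits $g_1(Z\cap E)$ on the segment $x=x_1$. Choose $y_1<1$ so close to $1$ that \eqref{e:corner} holds for $x=x_1$ and $y_1\le|y|\le1$, and that $\sigma^{-1}(K)\subset\{|y|\le y_1\}$.

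Now change the variable $\tau$ by a translation and a dilation, so that $\{x\ge x_1,\ |y|\le y_1\}$ becomes $\Sigma$. The domain of $\sigma$ becomes $\{x\ge-3a,\ |y|\le b\}$, where $a>0$ and $b>\pi$. Let $\tilde F$ be the union of $F$, the compact sets $R=\sigma(\{x\le0\})$, and the new tails $\sigma(\Sigma)$. Thus $\tilde F$ consists of $F^*$ and the bands, with a strip removed along each side of each band. It is a piece containing $K$, it deformation retracts onto $E$, and $Z\cap\tilde F=Z\cap E$. By (b) and \eqref{e:corner},
\begin{equation}\label{e:rest}
|g_1|>n+1\ \text{ on $\partial\tilde F$, apart from the horizontal sides of the new tails.}
\end{equation}

\emph{Step 4: extension to $\tilde F$.}
Let $p$ be a branch of $\log(g_1\circ\sigma)'$ near the rectangle $\Pi=\{-2a\le x\le0,\ |y|\le b\}$. By Runge's theorem, there are polynomials $p_k$ in $1/(\tau+3a)$ that tend to $p$ uniformly on $\Pi$. Each is bounded and uniformly continuous on $\Sigma$. Put $M_k=1+\sup_\Sigma|p_k|$, and choose $\delta_k>0$ so that $p_k$ varies by less than $1/8$ on each segment of length $\delta_k$ in $\Sigma$. Then choose even integers $N_k$ so large that the three quantities
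\begin{equation}\label{e:N}
N_ke^{-M_k},\qquad\mu_k=\exp(e^{N_k\delta_k}-1-2M_k),\qquad e^{-M_k}\int_0^{\delta_k}\exp(e^{N_kx})\,dx
\end{equation}
all tend to infinity. Fix a smooth function $\chi(x)$, with values in $[0,1]$, which is $0$ for $x\le-2a$ and $1$ for $x\ge-a$. Near the part of $\tilde F$ where $x\ge-2a$, put
\[
\theta_k=\exp\big((1-\chi)p+\chi(p_k+e^{N_k\tau})\big)\,d\tau,
\]
and near the rest of $\tilde F$ put $\theta_k=dg_1$. These forms are holomorphic except where $-2a\le x\le-a$, and there
\[
\dbar\log\theta_k=(p_k-p+e^{N_k\tau})\,\dbar\chi\to0
\]
uniformly. So Lemma~\ref{l:correct} gives functions $h_k$ with $dh_k=e^{w_k}\theta_k$, where $w_k\to0$ uniformly on $\tilde F$. We show that we can take $\tilde g=h_k$ when $k$ is large.

Clearly $h_k$ satisfies (i) on $\tilde F$, and is $o(1)$-close to $g_1$ on $F$. On $\Pi$, the derivative of $(h_k-g_1)\circ\sigma$ is $o(1)+O(e^{N_kx})$, and on the rest of $R$ we have $dh_k=e^{w_k}dg_1$. By integration, $h_k\to g_1$ uniformly on $R$. Each new valley has $h_k$-length at most
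\[
e^{M_k}\int_0^\infty\exp(-e^{N_kx})\,dx\le e^{M_k}/N_k\to0.
\]
So the new valley values approach the compact set $g_1(\sigma(\{x=0\}))$, which lies in $\{|w|>n\}$ and misses $g_1(Z\cap E)$. Together with (b) and (d), this proves the assertions about marked values and separation.

By (a) and \eqref{e:rest}, it remains only to check (ii), with $n+1$ in place of $n$, on a horizontal side of a new tail. We drop the subscript $k$ from $N$, $\delta$ and $\mu$, and write
\[
u(x)=h_k(\sigma(x\pm\pi i)),\qquad\ell(x)=\int_0^x|u'(t)|\,dt.
\]
Since $N$ is even, $u'=\exp(p_k+w_k+e^{Nx})$. We can assume that $|w_k|<1/8$. Then $\arg u'$ stays within $1/4$ of a constant on each interval of length $\delta$. By \eqref{e:corner}, for large $k$ we also have $\re u(0)>n+2$, and $|\arg u'|<1/2$ on $[0,\delta]$. Hence
\[
|u(x)|\ge\re u(x)\ge n+2+\ell(x)/2,\quad\text{for } 0\le x\le\delta.
\]
Suppose next that $x\ge\delta$. We have $|u'(t+\delta)|\ge\mu|u'(t)|$, for $t\ge0$, and so $\ell(x-\delta)\le\ell(x)/\mu$. Splitting the integral of $u'$ at $x-\delta$, we obtain
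\begin{align*}
|u(x)|&\ge\cos(\tfrac14)\big(\ell(x)-\ell(x-\delta)\big)-\ell(x-\delta)-|u(0)|\\
&\ge\big(\cos(\tfrac14)-2/\mu\big)\ell(x)-|u(0)|.
\end{align*}
As $k\to\infty$, the number $u(0)$ stays bounded, while $\mu$ and $\ell(\delta)$ tend to infinity by \eqref{e:N}. So, for large $k$, we have $|u(x)|\ge\ell(x)/2>n+1$ for all $x\ge\delta$. Since $\ell(x)\to\infty$ as $x\to\infty$, and $d_{h_k}\le\ell+O(1)$ on this side, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:surface}]
For (a), let $F_0$ be a closed coordinate disc that misses $Z$, and let $g_0$ be the coordinate. For (b), let $g_0$ be the given function, and let $F_0$ be a large compact piece whose boundary misses the zeros of $g_0$. In either case $(F_0,g_0)$ is $0$-admissible, for any choice of $z_0\in F_0$, and in the first case it is separated.

Lemma~\ref{l:extend} gives $n$-admissible pairs $(F_n,g_n)$ such that the interiors of the $F_n$ exhaust $X$, and $g_{n+1}$ is $\epsilon_n$-close to $g_n$ on $F_n$. We choose $\epsilon_n\le\epsilon_{n-1}/2$ so small that every function $2\epsilon_n$-close to $g_n$ on $F_n$ gives an $n$-admissible pair, separated in case (a), in which the marked values introduced with $F_n$ have modulus greater than $n-1$. The functions $g_n$ converge to a function $g$ on $X$ that is $2\epsilon_n$-close to $g_n$ on $F_n$, for every $n$. So $g$ has type $m$, and the marked values of all the pairs $(F_n,g)$ form a discrete set, which contains $CV(g)$.

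Let $\gamma$ be a divergent path of finite $g$-length. Choose $n$ so that $\gamma$ starts in $F_n$ and $|g|<n$ on $\gamma$. Then $\gamma$ cannot meet $\partial F_n$. So it stays in $F_n$, and eventually in one tail. By Lemma~\ref{l:tail} and Lemma~\ref{l:length}, the set $AV(g)$ consists exactly of the valley values. This proves the first statement in (a), and also (b), since $F_0$ is arbitrarily large and $\epsilon_0$ is arbitrarily small.

Finally, suppose that $X=\D$ and $Z=\emptyset$. In the first application of Lemma~\ref{l:extend} we can take $F_0=\overline{B_{1/4}}$ and $K'=\overline{B_{1/2}}$, and let $Q$ be a thin band along the curve $\{(1-1/t)e^{it}:t\ge2\}$. The valleys of the first tail are then spirals.
\end{proof}

\section{Proof of Theorem~\ref{t:heins}}\label{S5}
This is a version of the theorem of Heins \cite{Heins}, and the method of joining logarithmic surfaces is classical. We give the details because we need local univalence.

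Let $\varphi:\N^\N\to A$ be a continuous surjection. In the tree of finite sequences of positive integers, give the node $s$ the label $\varphi(s,1,1,\dots)$. Along the branch determined by $\alpha\in\N^\N$, the labels tend to $\varphi(\alpha)$. Now contract every edge whose ends have the same label. We obtain a countable rooted tree, with at least two nodes, whose labels $a_s$ differ at adjacent nodes. The set $A$ consists of the labels together with their limits along infinite branches.

Let $\ell_s$ be the ray from $a_s$ in a fixed direction, chosen so that rays from different points are disjoint. For each node $s$, take a \emph{chain} of sheets $W_s(j)$, $j\in\Z$. These are copies of $\C$ cut along $\ell_s$ and joined as in the Riemann surface of $\log(w-a_s)$. We call the lines along which sheets are joined \emph{seams}. If $t$ is a child of $s$, then we identify $W_t(0)$ with $W_s(n_t)$, so that this sheet is cut along both $\ell_s$ and $\ell_t$. Here the $n_t$ are distinct positive even integers, to be chosen. The sheets are simply connected and their adjacency graph is a locally finite tree. So we obtain a simply connected surface $W$, with a locally univalent projection $H:W\to\C$. Considering two chains with different labels, we see that $H$ takes every value infinitely often.

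We first choose the $n_t$ so that $W$ is conformally $\C$. List the nodes so that parents precede their children, and fix a base point in sheet $0$ of the first chain. The surface formed from the first $k$ chains is simply connected, and has finitely many logarithmic branch points over the sphere and no other singularities. By Nevanlinna's theorem \cite{Nevanlinna}, such a surface is conformally $\C$. So it contains a relatively compact Jordan domain whose conformal radius at the base point, in the coordinate $w$, exceeds $k$. This domain meets only finitely many sheets, and we attach all later chains to other sheets. Then $W$ contains all these domains, and so it is not conformally a disc. Thus $H$ is an entire function.

Each label $a_s$ is clearly an asymptotic value. Given an infinite branch $s_1,s_2,\dots$, we form a path as follows. Pass from $W_{s_i}(0)$ to $W_{s_i}(n_{s_{i+1}})$ over a circle about $a_{s_i}$, whose radius is less than $1/i$ and so small that it misses the other cuts in these finitely many sheets. Then move over the segment towards $a_{s_{i+1}}$, and repeat. This path is divergent, and $H$ tends to $\lim a_{s_i}$ along it. Hence $A\subset AV(H)$.

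For the converse, we claim that if a path joins two different seams of the chain of $s$, and its image lies in a disc $B$, then $a_s\in B$. Every seam separates $W$. So some subpath joins the two edges of the cut $\ell_s$ in one sheet, and stays in this sheet apart from excursions across at most two other seams. Replace the part between the first and last visits to each of these other seams by a segment of that seam. The image is then a path in $B$ along which $\arg(w-a_s)$ changes by $\pm2\pi$. This proves the claim.

Now suppose that $H\to a\in\C$ along a divergent path $\gamma$, and that $a$ is not a label. Then $\gamma$ eventually leaves each closed sheet, since otherwise it would accumulate at a point of that sheet lying over $a$. So $\gamma$ tends to an end of the tree of sheets. By the claim, this is not an end of a single chain. It therefore corresponds to an infinite branch $s_1,s_2,\dots$. Since each $n_t\ge2$, every terminal part of $\gamma$ meets two seams of the chain of $s_i$, for all large $i$. By the claim, $a_{s_i}\to a$, and so $a\in A$. Hence $AV(H)=A$. \qed

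\end{document}
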